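\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hn}{H^p(\mathbb{D},\mathbb{C}^n)}
\newcommand{\kmin}{\kappa_{min}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diag}{diag}

\title{Minimal Toeplitz kernels by division of symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of O'Loughlin's theorem that each element of the
vector-valued Hardy space, $1<p<\infty$, lies in a smallest Toeplitz kernel
with an explicit symbol. The proof divides one symbol by another and applies
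the product rule for Toeplitz operators. The same division finds the minimal
kernel of any family of pointwise parallel vectors. From this we recover
O'Loughlin's criterion for the existence of a maximal function, now for every
$p$, and his link between minimal kernels and cyclic vectors for the backward
shift on the Smirnov class.
\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of the main theorem of O'Loughlin \cite{OL},
which identifies the smallest Toeplitz kernel containing a given
vector-valued function. We then show that the other principal results of
\cite{OL} follow from the same idea.

Fix $1<p<\infty$. We identify $\Hn$ with a space of column vectors on the unit
circle $\mathbb{T}$ and write $P$ for the Riesz projection, so that
$\ker P=\ol{z\Hn}$. A \textit{symbol} is an $n$-by-$n$ matrix $F$ with entries
in $L^\infty(\mathbb{T})$, and its Toeplitz operator is $T_Ff=P(Ff)$. If one of
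the Toeplitz kernels containing a set $E\subseteq\Hn$ lies inside all the
others, it is called the \textit{minimal kernel} of $E$ and is denoted
$\kmin(E)$. When $K=\kmin(\phi)$ for a single vector $\phi$, we call $\phi$ a
\textit{maximal function} for $K$.

C\^amara and Partington \cite{CP14} proved that $\kmin(\phi)$ exists when $n=1$
and when $\phi$ is rational. O'Loughlin \cite[Theorem 2.3]{OL} settled the
general case by exhibiting a symbol $G$ for it. His proof, like the scalar one
in \cite[Section 2]{CP18}, works with individual elements of $\ker T_G$. It
solves for them row by row, as multiples of $\phi$ by conjugates of Smirnov
functions, and returns to $H^p$ by the generalised maximum principle.

In section 2 we avoid both steps. There is a bounded outer function $w$ such
that, whenever $T_F\phi=0$, the quotient $A=\ol{w}FG^{-1}$ is bounded and
\[
T_{\ol{w}}T_F=T_AT_G .
\]
Since $T_{\ol{w}}$ is injective, this is the whole proof. The closest earlier
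idea known to us is the test for inclusion of two scalar Toeplitz kernels by
the quotient of their symbols \cite[Proposition 2.16]{CP18}. There it is
deduced from the theory of maximal functions, whereas here the division comes
first.

The saving is larger for several elements. In \cite{OL} a pair of scalar
functions and a pair of parallel vectors are treated separately, each with a
cyclic and a non-cyclic case (Theorems 4.4, 4.8, 5.2 and 5.3). In section 3 one
argument gives the minimal kernel in all four situations, and for families of
any size. In section 4 we deduce the criterion for a maximal function
\cite[Theorem 3.10]{OL}. It was proved there for $p=2$ using the structure
theorem of \cite{CCP} and Theorem 3.17 of \cite{CP20}, and we need neither.

Section 5 concerns cyclic vectors for the backward shift. At this point
\cite{OL} quotes a result of Aleksandrov \cite{Al}. We prove the part that is
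needed, so no result of \cite{OL} or \cite{Al} is assumed anywhere below.

\subsection{Notations and convention}
\begin{itemize}
\item The inner-outer factorisation of a non-zero $f\in H^p$ is $f=f^if^o$.
The backward shift is $Bf=(f-f(0))/z$, and $e_1,\dots,e_n$ is the standard basis
of $\mathbb{C}^n$.
\item A bounded function is \textit{analytic} if it lies in $H^\infty$ and
\textit{co-analytic} if its conjugate does.
\item We use the \textit{product rule} of Brown and Halmos \cite{BH}: for scalar
symbols, $T_aT_b=T_{ab}$ if $a$ is co-analytic or $b$ is analytic. It holds
because analytic multipliers preserve $H^p$ and co-analytic ones preserve
$\ker P$.
\item If $w\in H^\infty$ is outer then $T_{\ol{w}}$ is injective. Indeed
$T_{\ol{w}}f=0$ says that $f$ annihilates the polynomial multiples of $w$, and
these are dense in $H^{p/(p-1)}$ by Beurling's theorem \cite[Chapter 7]{Du}. On
vectors, $T_{\ol{w}}$ acts in each coordinate.
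\end{itemize}

\section{Minimal kernel of an element in $\Hn$}

Clearly $\kmin(0)=\{0\}$. For $\phi\neq0$ we may permute the coordinates so that
$\phi_1\neq0$, as is implicit in \cite[Theorem 2.3]{OL}. That theorem reads as
follows.

\begin{thm}\label{main}
Let $\phi\in\Hn$ with $\phi_1\ne0$, let $u$ be an outer function with
$|u|=1+|\phi_1|+\dots+|\phi_n|$, and put $\chi=\ol{z\phi_1}/\phi_1^o$. Then
$\kmin(\phi)=\ker T_G$, where
\[
G=\begin{pmatrix}
\chi & 0 & \cdots & 0\\
-\phi_2/u & \phi_1/u & & 0\\
\vdots & & \ddots & \\
-\phi_n/u & 0 & & \phi_1/u
\end{pmatrix}.
\]
\end{thm}

\begin{proof}
As $u$ is outer and $|u|\geq1$, we have $1/u\in H^\infty$. So $x/u$ is analytic
whenever $x\in H^p$ and $x/u$ is bounded on $\mathbb{T}$. In particular rows
$2,\dots,n$ of $G$ are analytic, and $w=\phi_1^o/u$ is a bounded outer function.
The triangular matrix $G$ is invertible almost everywhere, and
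\begin{equation}\label{G}
G\phi=\ol{z\phi_1^o}\,e_1,\qquad Ge_j=\frac{\phi_1}{u}\,e_j\quad(j\geq2).
\end{equation}
The first equation shows that $\phi\in\ker T_G$.

Let $F$ be any symbol with $\phi\in\ker T_F$, say $F\phi=\ol{zq}$ with
$q\in\Hn$. By \eqref{G} the columns of $A=\ol{w}FG^{-1}$ are
\[
Ae_1=\ol{q/u},\qquad Ae_j=\frac{\ol{w}u}{\phi_1}\,Fe_j\quad(j\geq2).
\]
They are bounded, since $F\phi/u$ is bounded and $|\ol{w}u/\phi_1|=1$, and so
the first is co-analytic. Thus in each product $A_{ij}G_{jk}$ either the left
factor is co-analytic ($j=1$) or the right factor is analytic ($j\geq2$). The
product rule gives
\[
T_{\ol{w}}T_F=T_{\ol{w}F}=T_{AG}=T_AT_G .
\]
Since $T_{\ol{w}}$ is injective, $\ker T_G\subseteq\ker T_F$.
\end{proof}

\begin{rem}
Applying the theorem with any other non-zero coordinate in the role of $\phi_1$
gives a further symbol for the same kernel.
\end{rem}

\section{Minimal kernel of multiple elements in $\Hn$}

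We keep the notation of Theorem \ref{main}. Call $\psi\in\Hn$ \textit{parallel}
to $\phi$ if $\phi_1\psi=\psi_1\phi$, that is, if $\psi$ is a scalar multiple of
$\phi$ at almost every point. For $n=1$ this is no restriction. For $\sigma$
inner or zero, put
\[
G_\sigma=\diag(\ol{\sigma},1,\dots,1)\,G .
\]
Rows $2,\dots,n$ of $G_\sigma$ are analytic, so $T_{G_\sigma}\psi=0$ exactly
when $\psi$ is parallel to $\phi$ and $P(\ol{\sigma}\chi\psi_1)=0$.

We use Beurling's theorem in the following form \cite[Chapter II, Section
7]{Ga}: a weak-$*$ closed ideal of $H^\infty$ equals $\sigma H^\infty$ for some
$\sigma$ that is inner or zero.

\begin{thm}\label{many}
Let $E\subseteq\Hn$ be a set which contains $\phi$ and consists of vectors
parallel to $\phi$. Then
\[
J=\{s\in H^\infty : P(\ol{s}\chi\psi_1)=0\text{ for all }\psi\in E\}
\]
equals $\sigma H^\infty$ with $\sigma$ inner or zero, and
$\kmin(E)=\ker T_{G_\sigma}$.
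\end{thm}

\begin{proof}
The set $J$ is an ideal by the product rule. It is weak-$*$ closed, being
defined by the conditions $\int_{\mathbb{T}}s z^k\,\ol{\chi\psi_1}\,dm=0$ for
$k\geq0$ and $\psi\in E$, where $m$ is normalised Lebesgue measure. Hence
$J=\sigma H^\infty$, and $E\subseteq\ker T_{G_\sigma}$ because $\sigma\in J$.

Suppose $E\subseteq\ker T_F$. Write $\ol{w}F=AG$ as in the proof of Theorem
\ref{main}, and let $\ol{s}$ be the first column of $A$. For $\psi\in E$ we have
$G\psi=\chi\psi_1e_1$, so
\[
P(\ol{s}\chi\psi_1)=P(AG\psi)=T_{\ol{w}}T_F\psi=0 .
\]
The entries of $s$ therefore lie in $J$, and $s=\sigma t$ for an analytic column
$t$. Let $A'$ be $A$ with its first column replaced by $\ol{t}$. Then
$\ol{w}F=A'G_\sigma$, so the product rule gives
$T_{\ol{w}}T_F=T_{A'}T_{G_\sigma}$. Hence
$\ker T_{G_\sigma}\subseteq\ker T_F$.
\end{proof}

\begin{rem}
The ideal $J$ depends only on first coordinates. So the corner entry
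$\ol{\sigma}\chi$ of $G_\sigma$ is a symbol for the scalar minimal kernel of
$\{\psi_1:\psi\in E\}$. For two vectors and $n=2$ this is
\cite[Theorem 5.5]{OL}, with the coordinates interchanged. The corner entry is
put into the form used there in Theorem \ref{pair} below.
\end{rem}

\section{Maximal functions}

For a Toeplitz kernel $K$ we write $K(0)=\{f(0):f\in K\}$.

\begin{cor}
A non-zero Toeplitz kernel $K\subseteq\Hn$ has a maximal function if and only if
$\dim K(0)=1$ and $zK\not\subseteq K$.
\end{cor}

\begin{proof}
If $f\in K$ and $f(0)=0$ then $f/z\in K$, because $\ol{z}\ker P\subseteq\ker P$.
So after permuting coordinates we may choose $\phi\in K$ with $\phi_1(0)\neq0$.

Suppose $K=\kmin(\psi)$. By Theorem \ref{main} all elements of $K$ are pointwise
multiples of $\psi$. Hence $\psi_1\ne0$, and every $f\in K$ satisfies
$\phi_1f=f_1\phi$, which gives $\dim K(0)=1$. The symbol attached to $\psi$
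sends $z\psi$ to $\ol{\psi_1^o}e_1$, which has non-zero mean, so
$z\psi\notin K$.

Conversely, suppose the two conditions hold. Each $f\in K$ can be written as
$c\phi+zg$ with $c\in\mathbb{C}$ and $g\in K$, and then
$\phi_1f-f_1\phi=z(\phi_1g-g_1\phi)$. Repeating this, we see that
$\phi_1f-f_1\phi$ vanishes to infinite order at $0$, so $f$ is parallel to
$\phi$. Theorem \ref{many} with $E=K$ now gives $K=\ker T_{G_\sigma}$. If
$\sigma$ were zero, $K$ would consist of all vectors parallel to $\phi$ and
would be shift invariant. So $\sigma$ is inner. The symbol that Theorem
\ref{main} attaches to $\sigma\phi$ is $G_\sigma$ with rows $2,\dots,n$
multiplied by $\sigma$, and it has the same Toeplitz kernel. Thus
$K=\kmin(\sigma\phi)$.
\end{proof}

\section{Cyclic vectors for the backward shift}

The Nevanlinna class $N$ consists of the quotients $a/b$ with $a,b\in H^\infty$
and $b\neq0$, and the Smirnov class $N^+$ of those for which $b$ can be taken
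outer. We regard them as functions on $\mathbb{T}$. The following facts are
standard; see \cite[Chapter 2]{Du} and \cite[Section 3.6]{CR}. The class $N$ is
a field containing $H^1$, and $N^+\cap L^r=H^r$ for $1\le r\le\infty$. With the
metric
\[
\rho(x,y)=\int_{\mathbb{T}}\log(1+|x-y|)\,dm
\]
$N^+$ is a complete topological algebra in which the polynomials are dense. The
inclusion $H^2\subseteq N^+$ is continuous. So is evaluation at $0$, and hence
so is $B$. A function $h\in N^+$ is \textit{cyclic} if the span of
$\{B^kh:k\geq0\}$ is dense in $N^+$.

The next statement is due to Aleksandrov \cite{Al}, and its $H^2$ model to
Douglas, Shapiro and Shields \cite{DSS}. The iteration in our proof is the
elementary first step of Hitt's analysis of nearly invariant subspaces
\cite{Hi}. We have not compared the proof with Aleksandrov's own, and include it
to keep the note self-contained.

\begin{prop}\label{cyclic}
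A function $h\in N^+$ is cyclic if and only if $\ol{h}\notin N$.
\end{prop}

\begin{proof}
If $\ol{h}\in N$, choose a non-zero $b\in H^\infty$ with $b\ol{h}\in H^\infty$.
The subspace $\{x\in N^+:b\ol{x}\in N^+\}$ contains $h$. It is closed because
$N^+$ is complete, and $B$-invariant because
$\ol{Bx}=z(\ol{x}-\ol{x(0)})$. It omits $z^k$ for large $k$, so $h$ is not
cyclic.

Now let $\ol{h}\notin N$, and let $X$ be the closed span of the $B^kh$.
Replacing $h$ by a multiple of its first iterate not vanishing at $0$, we may
assume $h(0)=1$. Write $h=a/b$ with $a,b\in H^\infty$ and $b$ outer. Then
$M=H^2\cap bX$ is a closed subspace of $H^2$ containing $a$ and $bBh=(a-b)/z$.
If $x\in M$ and $x(0)=0$, then $x/z=bB(x/b)\in M$.

Let $\gamma$ be a unit vector of $M$ orthogonal to $M\cap zH^2$. It exists
because $a(0)\neq0$, and $\gamma(0)\neq0$. Every $x\in M$ splits as
\[
x=c_0\gamma+zx_1,\qquad x_1\in M,\qquad \|x\|_2^2=|c_0|^2+\|x_1\|_2^2 .
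\]
Splitting $x_1$ in the same way and continuing, we obtain the Taylor
coefficients $c_k$ of $x/\gamma$ at $0$, with $\sum|c_k|^2\leq\|x\|_2^2$. So
$x/\gamma\in H^2$ and $B(x/\gamma)=x_1/\gamma$. Thus $L=M/\gamma$ is a
$B$-invariant linear subspace of $H^2$, and both $a/\gamma$ and $b/\gamma$ lie
in $L+zL$.

Suppose a non-zero $y\in H^2$ is orthogonal to $L$. For $\ell\in L$ and $k\geq0$
we have $\langle z^ky,\ell\rangle=\langle y,B^k\ell\rangle=0$, so
$y\ol{\ell}\in zH^1$. Then $y\,\ol{a/\gamma}$ and $y\,\ol{b/\gamma}$ lie in
$H^1$, and their quotient $\ol{h}$ lies in $N$, a contradiction. Hence $L$ is
dense in $H^2$. Multiplication by $\gamma/b\in N^+$ maps $L$ into $X$, so by
continuity it maps $H^2$ into $X$. For each polynomial $r$ it sends
$rb/\gamma\in H^2$ to $r$. Therefore $X=N^+$.
\end{proof}

For $\theta$ inner, let
$\theta^*(N^+)=\{x\in N^+:\ol{z}\theta\ol{x}\in N^+\}$. We can now read off
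Theorems 4.4 and 4.8 and Corollary 4.9 of \cite{OL}.

\begin{thm}\label{pair}
Let $f,g\in H^p$ with $f\neq0$, and put $h=g/f^o$. Then $\kmin(f,g)=H^p$ if and
only if $h$ is cyclic in $N^+$. If $h$ is not cyclic, there is a smallest space
of the form $\theta^*(N^+)$ containing $f^i$ and $h$, and
\[
\kmin(f,g)=\ker T_{\ol{f^o\theta}/f^o}.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{many} with $n=1$, $\phi=f$ and $E=\{f,g\}$. The condition
that $f$ imposes on $s\in J$ holds automatically. Since $\ol{s}\chi g$ is the
conjugate of $zsf\ol{h}\in L^p$, the condition from $g$ is $sf\ol{h}\in H^p$.
Hence
\[
\sigma H^\infty=J=\{s\in H^\infty: sf^i\,\ol{h}\in N^+\}.
\]
This ideal is zero exactly when $\ol{h}\notin N$, that is, when $h$ is cyclic.
As only the zero symbol gives the zero operator, the first assertion follows
from $\kmin(f,g)=\ker T_{\ol{\sigma}\chi}$.

Suppose $\sigma$ is inner. An inner function $I$ satisfies $f^i\in I^*(N^+)$
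exactly when $I=zf^i\tau$ with $\tau$ inner. In that case $h\in I^*(N^+)$
exactly when $\tau\in J$. So the admissible $I$ are the inner multiples of
$\theta=zf^i\sigma$, and $\theta^*(N^+)$ is the smallest of the corresponding
spaces. Finally, $\ol{\sigma}\chi=\ol{f^o\theta}/f^o$.
\end{proof}

\end{document}
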